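\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\p}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Echo Chains as a Floquet Instability]{Echo Chains as a Floquet Instability:
  A Short Proof of Norm Inflation and Modified Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of a theorem of Deng and Zillinger on the Euler equations
  linearized at a low frequency wave on top of Couette flow: there are Gevrey $2$
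  data for which the vorticity converges in a prescribed Sobolev space and
  diverges in every smaller one. The proof does not resolve any individual
  resonance. It shows instead that a stretch of the echo chain is close to a
  periodic system, which has a growing mode by the intermediate value theorem.
  The argument applies to waves of every non-zero amplitude, and it shows that a
  single Gevrey constant separates stability from instability.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

This article concerns the large time behavior of perturbations of Couette flow in
the 2D Euler equations,
\begin{align*}
  \dt \omega + y\p_x \omega + v\cdot\nabla\omega=0 \quad\text{on } \T\times\R .
\end{align*}
The shear mixes the vorticity, and the velocity is therefore expected to approach a
shear flow. The known obstacle to this inviscid damping is a sequence of
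resonances, an \emph{echo chain}, in which each mode excites the next one. The
following works are the closest to ours:
\begin{itemize}
\item Bedrossian and Masmoudi \cite{BM} proved nonlinear inviscid damping for
  perturbations smoother than Gevrey $2$. Deng and Masmoudi \cite{DM} showed that
  echo chains cause long time instability just below this regularity.
\item Deng and Zillinger \cite{DZ} found that echo chains already occur in the
  linear model \eqref{eq:model} below. For waves of small amplitude they
  constructed solutions whose velocity converges while their vorticity diverges.
  They follow the chain one resonance at a time. Each resonant interval is cut
  into three parts, which are treated by Legendre function asymptotics, sums over
  Duhamel paths and bootstrap arguments.
\item Related results were obtained by Zillinger for the linearized Vlasov--Poisson
  and Boussinesq equations \cite{ZLandau,ZBouss}, and recently by Luo for the
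  nonlinear Vlasov--Poisson system \cite{Luo}.
\item In a different line of work, Haynes \cite{Haynes} observed on the beta-plane
  that a sheared wave can eventually become barotropically unstable. Li and Lin
  \cite{LL} proved that certain rapidly oscillating shears near Couette flow have
  growing modes. Lin \cite{Lin} developed a method to find growing modes of plane
  flows from a sign change of an infinite determinant; see also \cite{LV}.
\end{itemize}
Our aim is a simpler proof of the main theorem of \cite{DZ}. It rests on two
observations:
\begin{enumerate}
\item At vertical frequency $\eta$, a stretch of about $\sqrt\eta$ consecutive
  resonances is a small perturbation of a periodic system. Growth by
  $\exp(C\sqrt\eta)$ thus follows from a single unstable Floquet multiplier, which
  we find by Lin's method.
\item It is not necessary to know what happens before or after this stretch. The
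  Hamiltonian structure turns growth between any two times into growth from time
  zero. Later times are handled by normalizing each wave packet by its largest
  norm over all times.
\end{enumerate}

The model of \cite{DZ} is posed in coordinates moving with Couette flow. It keeps
the action of the velocity perturbation on the wave $c\cos(x)$:
\begin{align}
  \label{eq:model}
  \dt\omega + c\sin(x)\,\p_y\Delta_t^{-1}\omega=0,
  \qquad \Delta_t=\p_x^2+(\p_y-t\p_x)^2 .
\end{align}
As in \cite[Section 2]{DZ}, whose multipliers are those of the modes $k\neq0$, the
operator $\Delta_t^{-1}$ in \eqref{eq:model} acts on $\omega$ minus its $x$-average.

\begin{thm}[Summary]
  \label{thm:main}
  Let $c\in\R\setminus\{0\}$. There is $C>0$ such that for every $s\in\R$ equation
  \eqref{eq:model} has a real-valued solution with datum $\omega_0$ in the Gevrey
  class $\G_C$ and with the following properties.
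  \begin{enumerate}
  \item As $t\to\infty$, $\omega(t)$ converges to a limit $\omega_\infty$ in
    $H^\sigma$ for all $\sigma\le s$.
  \item It diverges in $H^\sigma$ for all $\sigma>s$, namely
    $\limsup_{t\to\infty}\|\omega(t)\|_{H^\sigma}=\infty$. It is also unbounded in
    $\G_{\tilde C}$ for every $\tilde C>0$.
  \item If $s\ge0$, the velocity converges in $L^2$ to a shear flow.
  \end{enumerate}
\end{thm}

For $0<c<0.2$ this is \cite[Theorem 1.1]{DZ}, with divergence understood as in the
detailed statement in \cite[Section 5.3]{DZ}. That statement also contains a
stability result and an endpoint variant. Both are covered by the next theorem, on
taking $C_0=\frac32C_*$.

\begin{thm}[Critical constant]
  \label{thm:critical}
  Let $c\neq0$. There is $C_*=C_*(c)\in(0,\frac{3\pi}{2}]$ with the following
  properties.
  \begin{enumerate}
  \item If $C\ge C_0>C_*$ and $\omega_0\in\G_C$, then $\omega(t)$ is bounded in
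    $\G_{C-C_0}$ and converges in this space as $t\to\infty$.
  \item Theorem \ref{thm:main} holds with any $C\in(0,C_*)$.
  \item For $C\in(0,C_*)$ and $s\in\R$ there is also a solution with datum in $\G_C$
    which converges in $H^\sigma$ for $\sigma<s$ and is unbounded in $H^\sigma$ for
    $\sigma\ge s$. If $s\ge0$, its velocity converges in $L^2$ to a shear flow.
  \end{enumerate}
\end{thm}

The article is organized as follows:
\begin{itemize}
\item Section \ref{sec:wp} contains wellposedness and two elementary lemmas on the
  solution operator.
\item In Section \ref{sec:periodic} we construct a growing mode of the periodic
  system.
\item In Section \ref{sec:inflation} we deduce norm inflation for \eqref{eq:model}.
\item In Section \ref{sec:scattering} we prove Theorem \ref{thm:main}, and then
  Theorem \ref{thm:critical}.
\end{itemize}
No result of \cite{DZ} is used. Apart from basic spectral theory, we quote only the
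analytic Fredholm theorem and the standard properties of the regularized
determinant.

\subsubsection*{Notation}
\begin{itemize}
\item We write $\tilde\omega(t,k,\eta)$, $(k,\eta)\in\Z\times\R$, for the Fourier
  transform, and $\langle k,\eta\rangle=(1+k^2+\eta^2)^{1/2}$.
\item The norms of $H^\sigma$ and $\G_C$ are the $L^2(\Z\times\R)$ norms of
  $\langle k,\eta\rangle^\sigma\tilde\omega$ and of
  $e^{C\sqrt{|\eta|}}\tilde\omega$. The latter is the Gevrey $2$ class of \cite{DZ}.
  The data we construct are supported in a cone $|k|\le\Lambda|\eta|$, so they are
  Gevrey $2$ regular in $x$ as well.
\item We set $D_k=k^2+(\eta-kt)^2$. The velocity $v$ is given by the Biot--Savart law
  with all modes included, so that $|\tilde v|^2=|\tilde\omega|^2/D_k$ in the moving
  coordinates.
\item $\|\cdot\|$ is the norm of $\ell^2(\Z)$ or an operator norm. Constants in
  $\lesssim$ may depend on $c$, $s$ and the Gevrey constants, but not on $t$,
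  $\eta$ or the index $n$ of a wave packet.
\end{itemize}

\section{Wellposedness and the Solution Operator}
\label{sec:wp}

In Fourier variables \eqref{eq:model} reads
\begin{align*}
  \dt\tilde\omega(k,\eta)=\frac c2\Big(\frac{\eta}{D_{k-1}}\tilde\omega(k-1,\eta)
  -\frac{\eta}{D_{k+1}}\tilde\omega(k+1,\eta)\Big),
\end{align*}
where terms containing $D_0$ are omitted. Translating $x$ by $\pi$ reverses the sign
of $c$, so we may write $c=-2b$ with $b>0$. (The Fourier system displayed in
\cite{DZ} has $b$ in the role of $c$. This is immaterial, since we allow all $b>0$.)
By the symmetry $(k,\eta)\mapsto(-k,-\eta)$ it is enough to consider $\eta>0$. For
fixed $\eta$ the sequence $w_k(t)=\tilde\omega(t,k,\eta)$ solves
\begin{align}
  \label{eq:ode}
  \dt w=JA(t)w,\qquad (Jw)_k=w_{k+1}-w_{k-1},\qquad A(t)=\diag(a_k(t)),
\end{align}
where $a_0=0$ and
\begin{align*}
  a_k(t)=\frac{b\eta}{D_k}=\frac{b\eta}{k^2}\,\frac{1}{1+(t-\eta/k)^2}
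  \qquad\text{for } k\neq0 .
\end{align*}
Note that $J^*=-J$ and $\|J\|\le2$. Since $\int_\R a_k\,dt=\pi b\eta/k^2$, we have
\begin{align}
  \label{eq:L1}
  \int_0^\infty\|A\|\,dt\le\int_0^\infty\sum_k a_k\,dt\le 11b\eta,
  \qquad
  \int_0^\infty\sum_{|k|>\eta}a_k\,dt\le4\pi b .
\end{align}
Let $U(t)=(U_{kl}(t))_{k,l\in\Z}$ be the solution operator of \eqref{eq:ode} from time
$0$ to time $t$. It is invertible and depends continuously on $\eta$. Its
\emph{growth factor} is
\begin{align*}
  G(\eta)=\sup_{t\ge0}\|U(t)\| .
\end{align*}

\begin{prop}[Wellposedness]
  \label{prop:wp}
  Let $\sigma\in\R$ and $\Lambda=60b+1$.
  \begin{enumerate}
  \item For each $\eta>0$, $G(\eta)$ is finite and $U(t)$ converges as $t\to\infty$.
  \item If $\omega_0\in H^\sigma$ is supported in a bounded set of frequencies $\eta$,
    then $\omega(t)$ is bounded in $H^\sigma$ and converges there as $t\to\infty$.
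  \item If $\omega_0\in H^\sigma$ is supported in $|\eta|\ge1$, then $\omega(t)$ is
    bounded in $H^\sigma$ on bounded time intervals.
  \item For all $t\geq 0$ and $k,l\in\Z$,
    \begin{align}
      \label{eq:kernel}
      |U_{kl}(t)|\le e^{(\Lambda-1)\eta-|k-l|}.
    \end{align}
  \end{enumerate}
\end{prop}

\begin{proof}
  Let $m$ be a positive weight on $\Z$ with $m_{k\pm1}\le Lm_k$ for all $k$. Then
  $\|mJAm^{-1}\|\le2L\|A\|$, which is integrable in time. By Gronwall's lemma,
  \begin{align*}
    \|mU(t)m^{-1}\|\le\exp\Big(2L\int_0^t\|A\|\Big)\le e^{22Lb\eta},
  \end{align*}
  and $mU(t)m^{-1}$ converges as $t\to\infty$. The choice $m=1$ gives (1), and
  $m_k=e^{|k-l|}$ gives (4). For (2) take $m_k=\langle k,\eta\rangle^\sigma$,
  $L=2^{|\sigma|}$, and use dominated convergence in $\eta$. For (3) use the same
  weight and note that $\eta^2\le(1+t^2)D_k$, so that $\|A(t)\|\le b(1+t^2)/\eta$.
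\end{proof}

The next lemma says that the backward evolution is not much larger than the forward
one.

\begin{lem}[Backward evolution]
  \label{lem:back}
  For all $t\ge0$ we have $\|U(t)^{-1}\|\le1+22b\eta\,G(\eta)$.
\end{lem}

\begin{proof}
  The inverse $Y=U^{-1}$ satisfies $\dt Y=-YJA$ and $\dt Y^*=AJY^*$. Hence
  $\dt(YJY^*)=0$, so $YJY^*=J$, that is, $YJ=JU^*$. It follows that
  $\dt Y=-JU^*A$, and we integrate using \eqref{eq:L1}.
\end{proof}

Up to a polynomial factor, $G$ is attained by one matrix entry with indices of size
at most $\Lambda\eta$. Let
\begin{align*}
  g(\eta)=\sup_{t\ge0}\ \max_{|k|,|l|\le\Lambda\eta}|U_{kl}(t)|\ \ge1 .
\end{align*}

\begin{lem}[Single modes]
  \label{lem:entry}
  For $\eta\ge1$ we have $G(\eta)\lesssim\eta^2g(\eta)$.
\end{lem}

\begin{proof}
  Let $w$ solve \eqref{eq:ode} with $\|w(0)\|=1$. For $|k|\le\eta$, \eqref{eq:kernel}
  gives
  \begin{align*}
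    |w_k(t)|\le\sum_l|U_{kl}(t)|
    \le(2\Lambda\eta+1)g+\sum_{|l|>\Lambda\eta}e^{\Lambda\eta-|l|}\lesssim\eta g .
  \end{align*}
  Therefore
  \begin{align*}
    \|\dt w\|\le2\sum_ka_k|w_k|
    \lesssim\eta g\sum_{|k|\le\eta}a_k+\|w\|\sum_{|k|>\eta}a_k ,
  \end{align*}
  and the claim follows from \eqref{eq:L1} and Gronwall's lemma.
\end{proof}

\section{A Periodic Model Problem}
\label{sec:periodic}

Mode $k\geq 1$ is resonant at time $t=\eta/k$. To make these times equally spaced we
use the increasing variable $r=-\eta/t\in(-\infty,0)$. Since $dt/dr=\eta/r^2$,
equation \eqref{eq:ode} becomes
\begin{align}
  \label{eq:r}
  \p_rw=JB(r)w,\qquad B=\diag(\beta_k),\qquad
  \beta_k(r)=\frac{b}{(r+k)^2+(kr/\eta)^2}\quad(k\neq0),
\end{align}
with $\beta_0=0$. The width $|kr|/\eta$ of the resonances varies slowly. Freezing it
at a value $\eps>0$ leads to the model problem
\begin{align}
  \label{eq:frozen}
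  \p_rw=JP(r)w,\qquad P(r)=\diag(p(r+k)),\qquad p(z)=\frac{b}{z^2+\eps^2},
\end{align}
for $r\in\R$. Let $V(r,r')$ be its solution operator and let $(Sw)_k=w_{k-1}$ be the
shift. If $w(r)$ solves \eqref{eq:frozen}, then so does $Sw(r+1)$. Thus the
\emph{monodromy operator} $M=SV(1,0)$ satisfies
\begin{align}
  \label{eq:monodromy}
  M=S^{j+1}V(j+1,j)S^{-j}\qquad\text{for all } j\in\Z .
\end{align}

\begin{thm}[Growing mode]
  \label{thm:mode}
  For every $b>0$ there are $\eps>0$ and $\mu>0$ such that $e^\mu$ is an eigenvalue
  of $M$.
\end{thm}

We look for a traveling wave $w_k(r)=e^{\mu r}W(r+k)$. It solves \eqref{eq:frozen} if
\begin{align}
  \label{eq:profile}
  W'(z)+\mu W(z)=(pW)(z+1)-(pW)(z-1).
\end{align}
In order to write this as an integral equation, define for $\mu\ge0$
\begin{align*}
  q_\mu(z)=e^{-\mu(z+1)}1_{z>-1}-e^{-\mu(z-1)}1_{z>1},
  \qquad
  K_\mu\phi=\sqrt p\;\big(q_\mu*(\sqrt p\,\phi)\big).
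\end{align*}
We have $(\p_z+\mu)q_\mu=\delta_{-1}-\delta_{1}$ and $|q_\mu|\le1$. Hence $K_\mu$ is a
Hilbert--Schmidt operator on $L^2(\R)$, of norm at most $\int p=\pi b/\eps$. The key
point is that $q_0$ is the indicator function of $(-1,1]$. So $K_0$ is self-adjoint
and has a non-negative kernel.

\begin{lem}[One large eigenvalue]
  \label{lem:one}
  There is $\eps>0$ such that $K_0$ has one simple eigenvalue larger than $1$, and
  all its other eigenvalues are smaller than $1$.
\end{lem}

\begin{proof}
  Let $\lambda_1(\eps)\ge\lambda_2(\eps)$ be the two largest min-max values of $K_0$.
  They are continuous in $\eps$, because $\sqrt p\in L^2$ is. Testing with
  $\sqrt p\,1_{|z|<1/2}$ shows that
  \begin{align*}
    \int_{-1/2}^{1/2}p\,dz\le\lambda_1(\eps)\le\frac{\pi b}{\eps}.
  \end{align*}
  Thus $\lambda_1$ is positive, tends to $\infty$ as $\eps\to0$, and tends to $0$ as
  $\eps\to\infty$.

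  The usual Perron--Frobenius argument shows that $\lambda_1>\lambda_2$. Indeed, let
  $\phi$ be a real eigenfunction for $\lambda_1$; it is continuous. Then $|\phi|$ also
  maximizes the Rayleigh quotient, so
  \begin{align*}
    \lambda_1|\phi(z)|=\sqrt{p(z)}\int_{z-1}^{z+1}\sqrt p\,|\phi| .
  \end{align*}
  The zero set of $\phi$ is therefore open and closed, hence empty. Two real
  eigenfunctions without zeros cannot be orthogonal, so $\lambda_1$ is simple.

  Now let $\eps_*=\sup\{\eps:\lambda_1(\eps)>1\}$. Then
  $\lambda_2(\eps_*)<\lambda_1(\eps_*)=1$. Any $\eps$ with $\lambda_1(\eps)>1$ which is
  close enough to $\eps_*$ has the required property.
\end{proof}

We recall the regularized determinant \cite[Chapter 9]{Simon}. If $K$ is a
Hilbert--Schmidt operator with non-zero eigenvalues $\nu_j$, repeated according to
algebraic multiplicity, then
\begin{align*}
  {\det}_2(I-K)=\prod_j(1-\nu_j)e^{\nu_j}
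\end{align*}
converges. It is continuous with respect to the Hilbert--Schmidt norm, and it
vanishes exactly when $1$ is an eigenvalue of $K$.

\begin{proof}[Proof of Theorem \ref{thm:mode}]
  Fix $\eps$ as in Lemma \ref{lem:one} and let $d(\mu)={\det}_2(I-K_\mu)$. This number
  is real, since $K_\mu$ has a real kernel. By dominated convergence, $K_\mu$ is
  continuous in $\mu\in[0,\infty)$ in Hilbert--Schmidt norm and tends to $0$ as
  $\mu\to\infty$. So $d$ is continuous and $d(\mu)\to1$. On the other hand $d(0)<0$,
  because exactly one factor of the product is negative and none vanishes. Hence
  there are $\mu>0$ and $\phi\in L^2\setminus\{0\}$ with $K_\mu\phi=\phi$.

  Set $W=q_\mu*(\sqrt p\,\phi)$. Since $q_\mu\in L^1$, we have $W\in L^2$. Moreover
  $\sqrt p\,W=\phi$, so $W\neq0$ and $W=q_\mu*(pW)$. Thus $W$ solves
  \eqref{eq:profile}, and in particular $W\in H^1(\R)$. By the Sobolev embedding on
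  unit intervals, $\sum_k|W(r+k)|^2$ is bounded uniformly in $r$. Therefore
  $w_k(r)=e^{\mu r}W(r+k)$ is a non-trivial $\ell^2$ solution of \eqref{eq:frozen}.
  By uniqueness $w(0)\neq0$, and $Mw(0)=Sw(1)=e^\mu w(0)$.
\end{proof}

\section{Echo Chains and Norm Inflation}
\label{sec:inflation}

We return to the full problem, with $\eps$, $\mu$ and $M$ fixed as in Theorem
\ref{thm:mode}.

\begin{thm}[Norm inflation]
  \label{thm:inflation}
  For every $b>0$,
  \begin{align*}
    \liminf_{\eta\to\infty}\frac{\log G(\eta)}{\sqrt\eta}>0 .
  \end{align*}
\end{thm}

The proof has two ingredients. The growth of $M^n$ survives small perturbations of
the factors, and \eqref{eq:r} is close to \eqref{eq:frozen} for about $\sqrt\eta$
periods. The first is the standard invariant cone argument of hyperbolic dynamics.

\begin{lem}[Persistence of growth]
  \label{lem:cone}
  There are $\delta,\kappa>0$ and $\rho>1$ such that
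  $\|M_n\cdots M_1\|\ge\kappa\rho^n$ for every $n$ and all operators $M_j$ with
  $\|M_j-M\|\le\delta$.
\end{lem}

\begin{proof}
  The operators $P(r)$ are compact, and hence so is
  \begin{align*}
    M-S=S\int_0^1JP(r)V(r,0)\,dr .
  \end{align*}
  Since $S$ is unitary, $F(\lambda)=(\lambda-S)^{-1}(M-S)$ is an analytic family of
  compact operators on the connected set $|\lambda|>1$. Also $I-F(\lambda)$ is
  invertible for large $\lambda$. By the analytic Fredholm theorem
  \cite[Theorem VI.14]{RS} it is then invertible outside a discrete subset, and so is
  $\lambda-M=(\lambda-S)(I-F(\lambda))$. We can thus choose $\rho\in(1,e^\mu)$ and
  $h\in(0,1)$ such that $M$ has no spectrum in $\rho-h\le|\lambda|\le\rho+h$.

  Let $\ell^2=X_+\oplus X_-$ be the Riesz decomposition for the spectrum outside and
  inside this annulus. By Theorem \ref{thm:mode}, $X_+\neq\{0\}$. By the spectral
  radius formula, an equivalent norm is defined by $|x_++x_-|=\max(|x_+|,|x_-|)$ and
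  \begin{align*}
    |x_+|=\sum_{n\ge0}(\rho+h)^n\|M^{-n}x_+\|,\qquad
    |x_-|=\sum_{n\ge0}(\rho-h)^{-n}\|M^nx_-\| .
  \end{align*}
  It satisfies $|Mx_+|\ge(\rho+h)|x_+|$ and $|Mx_-|\le(\rho-h)|x_-|$. Choose $\delta$ so
  small that $|(M_j-M)x|\le h|x|$ for all $x$. If $|x_-|\le|x_+|$, then
  \begin{align*}
    |(M_jx)_+|\ge\rho|x|\ge|(M_jx)_-| .
  \end{align*}
  So each $M_j$ preserves the cone $|x_-|\le|x_+|$ and expands it by the factor
  $\rho$.
\end{proof}

\begin{lem}[Freezing the coefficients]
  \label{lem:freeze}
  Let $\delta'>0$ and $R=\sqrt{\eps\eta}$. There is $\theta\in(0,1)$, independent of
  $\eta$, such that for all sufficiently large $\eta$
  \begin{align*}
    \|B(r)-P(r)\|\le\delta'\qquad\text{for } -R\le r\le-(1-\theta)R .
  \end{align*}
\end{lem}

\begin{proof}
  Both $\beta_k(r)$ and $p(r+k)$ lie between $0$ and $b/(r+k)^2$, so we only need to
  consider $|r+k|\le\sqrt{b/\delta'}$. For such $k$, both $k/R$ and $|r|/R$ differ from
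  $1$ by at most $\theta+R^{-1}\sqrt{b/\delta'}$. If $\theta$ is small and $\eta$ is
  large, then $k\neq0$ and $u=k|r|/\eta=\eps k|r|/R^2$ is as close to $\eps$ as we
  wish. Finally, $|\beta_k(r)-p(r+k)|\le b\,|u^{-2}-\eps^{-2}|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inflation}]
  Take $\delta,\kappa,\rho$ from Lemma \ref{lem:cone}. Choose $\delta'>0$ with
  $2\delta'e^{2(b/\eps^2+\delta')}\le\delta$, and take $\theta$ from Lemma
  \ref{lem:freeze}. For large $\eta$, let $j_0<j_1$ be the smallest and the largest
  integer in $[-R,-(1-\theta)R]$. Then $j_1-j_0\ge\theta R-2$.

  Let $V_\eta(r,r')$ be the solution operator of \eqref{eq:r}. Since
  $\|P\|\le b/\eps^2$, Duhamel's formula gives
  \begin{align*}
    \|V_\eta(j+1,j)-V(j+1,j)\|\le2\delta'e^{2(b/\eps^2+\delta')}\le\delta
    \qquad\text{for } j_0\le j<j_1 .
  \end{align*}
  By \eqref{eq:monodromy}, the operators $S^{j+1}V_\eta(j+1,j)S^{-j}$ are therefore
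  within $\delta$ of $M$. Their product is $S^{j_1}V_\eta(j_1,j_0)S^{-j_0}$, and
  $V_\eta(j_1,j_0)=U(t_1)U(t_0)^{-1}$ with $t_i=\eta/|j_i|$. Lemmas \ref{lem:cone} and
  \ref{lem:back} now yield
  \begin{align*}
    \kappa\rho^{\theta\sqrt{\eps\eta}-2}\le\|U(t_1)U(t_0)^{-1}\|
    \le G(\eta)\big(1+22b\eta\,G(\eta)\big).
  \end{align*}
  Hence the lower limit is at least $\frac12\theta\sqrt\eps\log\rho>0$.
\end{proof}

\section{Modified Scattering and Inviscid Damping}
\label{sec:scattering}

We define the critical constant by
\begin{align}
  \label{eq:Cstar}
  C_*=\limsup_{\eta\to\infty}\frac{\log G(\eta)}{\sqrt\eta}
  =\limsup_{\eta\to\infty}\frac{\log g(\eta)}{\sqrt\eta}.
\end{align}
The two expressions agree by Lemma \ref{lem:entry}, and $C_*>0$ by Theorem
\ref{thm:inflation}. Its finiteness is not needed for Theorem \ref{thm:main} and is
shown in Section \ref{sec:critical}.

\subsection{Superposition of wave packets}
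As in \cite{DZ}, we add up solutions with disjoint supports in $\eta$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $s\in\R$ and fix any $0<C<C'<C_*$.

  \underline{The packets.}
  By \eqref{eq:Cstar} there are frequencies $\eta_n$ with $\eta_1\ge2$ and
  $\eta_{n+1}\ge2\eta_n$, times $t_n$, and integers $|k_n|,|l_n|\le\Lambda\eta_n$ such
  that
  \begin{align*}
    |U_{k_nl_n}(t_n)|>e^{C'\sqrt{\eta_n}}
  \end{align*}
  at $\eta=\eta_n$. By continuity this inequality holds for all $\eta$ in some interval
  $I_n\subset[\eta_n,\eta_n+1]$ of positive length. Let $\omega^n$ be the real-valued
  solution whose datum has Fourier transform equal to a constant $h_n>0$ on
  $\pm(\{l_n\}\times I_n)$ and zero elsewhere. By Proposition \ref{prop:wp}(2) it is
  bounded and convergent in every Sobolev space. We choose $h_n$ and then $T_n$ such
  that
  \begin{align}
    \label{eq:normal}
    \sup_{t\ge0}\|\omega^n(t)\|_{H^s}=1,\qquad \|\omega^n(T_n)\|_{H^s}\ge\tfrac12 .
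  \end{align}
  The mode $k_n$ at time $t_n$ shows that
  $h_n|I_n|^{1/2}\eta_n^se^{C'\sqrt{\eta_n}}\lesssim1$. Consequently
  \begin{align}
    \label{eq:small}
    \|\omega^n(0)\|_{\G_C}\lesssim h_n|I_n|^{1/2}e^{C\sqrt{\eta_n}}
    \lesssim\eta_n^{-s}e^{-(C'-C)\sqrt{\eta_n}} .
  \end{align}

  The packets have disjoint supports in $\eta$, so they are orthogonal in all our
  spaces. Set
  \begin{align*}
    \omega=\sum_{n\ge1}\frac1n\,\omega^n .
  \end{align*}
  By \eqref{eq:small} and $\eta_n\ge2^n$ we have $\omega_0\in\G_C$. This datum is
  supported in $|k|\le\Lambda|\eta|$, so it belongs to every Sobolev space.

  \underline{Ad (1).}
  By \eqref{eq:normal} and orthogonality, the series converges in $H^s$ uniformly in
  $t$. Each term has a limit as $t\to\infty$. Hence $\omega(t)$ converges in $H^s$, and
  thus in $H^\sigma$ for $\sigma\le s$.

  \underline{Ad (2).}
  For $\sigma>s$,
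  \begin{align*}
    \|\omega(T_n)\|_{H^\sigma}\ge\frac1n\,\eta_n^{\sigma-s}\|\omega^n(T_n)\|_{H^s}
    \ge\frac{2^{n(\sigma-s)}}{2n}\to\infty .
  \end{align*}
  Proposition \ref{prop:wp}(3) forces $T_n\to\infty$, which proves the first claim.

  For $\eta\in I_n$ and $|k|>2\Lambda\eta$, \eqref{eq:kernel} gives
  $|U_{kl_n}|\le e^{2\Lambda\eta-|k|}$. By \eqref{eq:small}, the $H^s$ norm of this part
  of $\omega^n(T_n)$ tends to $0$. For large $n$ the remaining part, on which
  $\langle k,\eta\rangle$ is comparable to $\eta_n$, has $H^s$ norm at least $\frac14$.
  So for every $\tilde C>0$,
  \begin{align*}
    \|\omega(T_n)\|_{\G_{\tilde C}}\gtrsim
    n^{-1}\eta_n^{-s}e^{\tilde C\sqrt{\eta_n}}\to\infty .
  \end{align*}

  \underline{Ad (3).}
  If $s\ge0$, then $\omega(t)\to\omega_\infty$ in $L^2$. On $|\eta|\ge1$ the
  Biot--Savart multiplier has modulus $D_k^{-1/2}\le1$. It tends to $0$ for $k\neq0$ and
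  is independent of $t$ for $k=0$. By dominated convergence, $v(t)$ converges in $L^2$
  to the shear flow generated by the $x$-average of $\omega_\infty$.
\end{proof}

\subsection{The critical constant}
\label{sec:critical}
It remains to prove parts (1) and (3) of Theorem \ref{thm:critical}. For a solution of
\eqref{eq:ode} let $E(t)=\sum_ka_k|w_k|^2$. This is $b\eta$ times the squared norm of
the velocity of the modes $k\neq0$. Since $J^*=-J$,
\begin{align}
  \label{eq:energy}
  \dt E=\sum_k(\dt a_k)|w_k|^2,\qquad
  \dt a_k=\frac{2u_k}{1+u_k^2}\,a_k,\qquad u_k=\frac\eta k-t\quad(k\neq0).
\end{align}
In particular $|\dt a_k|\le a_k$ and $|\dt E|\le E$.

\begin{lem}[Energy estimates]
  \label{lem:energy}
  For every $\eta>0$, every solution of \eqref{eq:ode} and all $t\geq0$,
  \begin{align}
    \label{eq:upper}
    G(\eta)&\le e^{2b}\big(1+4b\eta\,e^{\frac{3\pi}{2}\sqrt\eta}\big),\\
    \label{eq:local}
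    E(t)&\lesssim\|w(t)\|^2+\|w(t+1)\|^2+\int_t^{t+1}\|w\|^2 .
  \end{align}
\end{lem}

\begin{proof}
  \underline{Ad \eqref{eq:upper}.}
  For $t>\eta$ all $u_k$ are negative, so $\dt E\le0$. Now let
  $\frac{\eta}{j+1}<t<\frac\eta j$ with $j\ge1$. Every positive $u_k$ is at least $u_j$,
  and $\frac{2u}{1+u^2}\le\frac{3}{1+u}$ for $u\geq0$. Hence $\dt E\le\frac{3}{1+u_j}E$,
  and on this interval $E$ grows at most by the factor $(1+\eta/j^2)^3$. Since
  \begin{align*}
    \sum_{j\ge1}\log\Big(1+\frac{\eta}{j^2}\Big)
    \le\int_0^\infty\log\Big(1+\frac\eta{x^2}\Big)\,dx=\pi\sqrt\eta
  \end{align*}
  and $a_k(0)\le b/\eta$, we obtain $E(t)\le\frac b\eta e^{3\pi\sqrt\eta}\|w(0)\|^2$.
  Using $\|A\|\le b\eta$, it follows that
  \begin{align*}
    \|\dt w\|\le2\|A\|^{1/2}E^{1/2}\le2b\,e^{\frac{3\pi}2\sqrt\eta}\|w(0)\| .
  \end{align*}
  We integrate this up to time $2\eta$. Afterwards $\|A(t)\|\le b\eta/(t-\eta)^2$, which
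  has integral $b$, and Gronwall's lemma contributes the factor $e^{2b}$.

  \underline{Ad \eqref{eq:local}.}
  The claim is clear if $\|A(t)\|\le eb$. Otherwise $a_k(t)>eb$ for some $k$, and then
  $a_k\ge b$ on $[t,t+1]$. The vectors $(j,\eta-jt)$ and $(k,\eta-kt)$ have determinant
  $(j-k)\eta$. So for $j\neq k$ we have $D_jD_k\ge\eta^2$ and $a_ja_k\le b^2$ at all
  times. Thus $a_j\le b$ on $[t,t+1]$ for all $j\neq k$. On this interval
  \eqref{eq:ode} gives
  \begin{align*}
    \dt\operatorname{Re}(\bar w_kw_{k+1})=-a_k|w_k|^2+O(\|w\|^2)=-E+O(\|w\|^2).
  \end{align*}
  We integrate and use $E(t)\le e\int_t^{t+1}E$, which follows from $|\dt E|\le E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
  By \eqref{eq:upper}, $C_*\le\frac{3\pi}{2}$ and $G$ is bounded on bounded sets. If
  $C_0>C_*$, then $G(\eta)\lesssim e^{C_0\sqrt\eta}$ for all $\eta>0$. Part (1) follows
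  from this bound, Proposition \ref{prop:wp}(1) and dominated convergence. Part (2)
  was shown in the proof of Theorem \ref{thm:main}.

  For part (3) we use the same packets and set $\omega=\sum_nn\,\omega^n$. Again
  $\omega_0\in\G_C$ by \eqref{eq:small}, and $\|\omega(T_n)\|_{H^s}\ge n/2$. For
  $\sigma<s$ we have $\|\omega^n(t)\|_{H^\sigma}\le\eta_n^{\sigma-s}$. So the series
  converges in $H^\sigma$ uniformly in $t$, and $\omega(t)$ has a limit in $H^\sigma$.

  Finally let $s\ge0$, so that $\|\omega^n(t)\|_{L^2}\le1$. At frequency $\eta$ the
  squared norm of the velocity is $E/(b\eta)+|w_0|^2/\eta^2$. Integrating
  \eqref{eq:local} in $\eta$ shows that the velocity $v^n$ of $\omega^n$ satisfies
  $\|v^n(t)\|_{L^2}^2\lesssim\eta_n^{-1}$. Hence $\sum_nn\,v^n$ converges in $L^2$
  uniformly in $t$. Each term converges to a shear flow, as in Theorem
  \ref{thm:main}(3), and therefore so does the sum.
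\end{proof}

\section{Discussion}
\label{sec:discussion}

We close with some comments on the mechanism and on the scope of the argument.
\begin{itemize}
\item If $\psi(X)$ is the Fourier transform of $pW$, then \eqref{eq:profile} becomes
  \begin{align*}
    (X-i\mu)(\psi''-\eps^2\psi)+2b\sin(X)\,\psi=0 .
  \end{align*}
  This is Rayleigh's equation for the shear $X+2b\sin(X)$, except that the shear is
  replaced by $X$ in the transport term. The replacement reflects the omission of
  transport by the wave in \eqref{eq:model}. In this sense the echo chain is an
  inflection point instability of the sheared wave, in line with \cite{Haynes,LL}.
\item The proof only uses resonances at which $\eta/k^2$ is close to the fixed number
  $1/\eps$. The singular regime $\eta/k^2\to\infty$, which causes most of the work in
  \cite{DZ}, never has to be analyzed. No smallness of $c$ is needed either.
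\item For the same reason the argument gives less information on individual
  solutions. It does not recover the modified exponent for a single resonance found
  in \cite{DZ}, nor does it describe $\omega_\infty$. In particular it does not decide
  whether the upper limit in Theorem \ref{thm:main}(2) is a limit. We also do not
  compute $C_*(c)$.
\end{itemize}

\end{document}
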